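\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\capa}{\operatorname{cap}}

\begin{document}
\title{Convergence in capacity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This note gives a short proof of Cegrell's theorem on the continuity of the
complex Monge-Amp\`ere operator under convergence in capacity. Throughout,
$\Omega$ is a bounded hyperconvex domain in $\mathbb C^n$.

Xing \cite{X1} established this continuity for uniformly bounded sequences.
Cegrell \cite{C3} replaced the uniform bound by a minorant in the class $\F$:

\begin{theorem}\label{main}
Let $u_0,u_1,u_2,\ldots\in\F$ with $u_j\ge u_0$ for all $j$. If $u_j$
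converges in capacity to a plurisubharmonic function $u$, then $u\in\F$ and
$(dd^cu_j)^n\to(dd^cu)^n$ weak*.
\end{theorem}

Related and more general results appear in \cite{X2}, in \cite[Theorem 3.1]{H},
and in the published version \cite{C4} of \cite{C3}. We cite these three papers
for their statements only, and use none of them. The comparison that follows
is with \cite{C3}.

The proof there is an induction on the number of factors $dd^cu_j$. It starts
from a convergence lemma based on the decomposition theorem of \cite{C1}, and
each step splits an integral into three with the help of an infinite sum of
extremal functions. Our proof needs no such induction, decomposition theorem or
infinite sum, and it does not pass through Xing's bounded case. It rests on one
observation: if $g\in\E_0$ and $g\ge u_0$, then
\[
(u+u_0)-(u_j+g)\le\min(u-u_j,\,-g).
\]
However singular the $u_j$ are, the right side is uniformly bounded above, and
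it exceeds a given $\varepsilon>0$ only on a set of small capacity. This
controls the Monge-Amp\`ere mass of $u_j+g$, and the binomial formula then
removes $g$.

From \cite{C3} we keep the test functions in $\E_0$, the truncation at level
$-\varepsilon$ and the extremal functions of the exceptional sets. Guedj and
Trusiani \cite{GT} use such extremal functions to place a subsequence of a
uniformly bounded sequence between two monotone ones. Adding a function and
cancelling it afterwards is modelled on the deduction of dominated convergence
from Fatou's lemma. We have not seen that step used for this theorem.

Here are the definitions. A bounded plurisubharmonic function belongs to $\E_0$
if it tends to $0$ at $\partial\Omega$ and has finite total Monge-Amp\`ere
mass. The members of $\F$ are the limits of decreasing sequences in $\E_0$
whose total masses are bounded. For $\omega\Subset\Omega$ put
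\[
h_\omega=\sup\{\varphi\in\E_0:\ \varphi\le-1\text{ on }\omega\},\qquad
\capa(\omega)=\int_\Omega(dd^ch_\omega^*)^n,
\]
where $^*$ denotes upper semicontinuous regularization. Then
$h_\omega^*\in\E_0$, and $h_\omega^*\le-1$ a.e.\ on $\omega$; ``a.e.'' always
refers to Lebesgue measure. Convergence in capacity means that
$\capa(K\cap\{|u_j-u|>\varepsilon\})\to0$ for every compact $K\subset\Omega$
and every $\varepsilon>0$. Lebesgue measure is at most a constant times
capacity (see \cite{BT}), so this implies a.e.\ convergence of a subsequence.

We use the following basic facts from \cite{C2}. All integrals are over
$\Omega$.
\begin{itemize}
\item[(A)] $\E_0$ and $\F$ are convex cones, and each contains every
nonpositive plurisubharmonic majorant of any of its members. For
$v_1,\dots,v_n\in\F$, the product $dd^cv_1\wedge\dots\wedge dd^cv_n$ is a
finite positive measure. It is symmetric in the $v_i$, and additive and
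positively homogeneous in each.
\item[(B)] (Integration by parts; Theorem 3.2 with Proposition 5.1.) The
integral $\int v_0\,dd^cv_1\wedge\dots\wedge dd^cv_n$ is symmetric in
$v_0,\dots,v_n\in\F$.
\item[(C)] (H\"older's inequality; Theorem 5.5.) For $h\in\E_0$ and
$v_1,\dots,v_n\in\F$,
\[
\int-h\,dd^cv_1\wedge\dots\wedge dd^cv_n\le
\prod_{i=1}^n\Big(\int-h\,(dd^cv_i)^n\Big)^{1/n}.
\]
\item[(D)] (Lemma 3.1.) Every function in $C_0^\infty(\Omega)$ is a difference
of two functions in $\E_0$.
\end{itemize}

\section{Proofs}

Fix $h\in\E_0$. For functions in $\F$ define the finite nonnegative numbers
\[
[v_1,\dots,v_n]=\int-h\,dd^cv_1\wedge\dots\wedge dd^cv_n,\qquad
M(v)=[v,\dots,v].
\]
By (B),
\begin{equation}\label{parts}
[v_1,\dots,v_n]=\int-v_1\,dd^ch\wedge dd^cv_2\wedge\dots\wedge dd^cv_n .
\end{equation}
Hence the bracket increases when any entry decreases. By monotone convergence,
it is also continuous along decreasing sequences in any one entry.

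\begin{lemma}\label{lem}
Let $v,w,g,v_j\in\F$.
\begin{itemize}
\item[(i)] If $v\le w$, then $0\le M(v)-M(w)\le M(v+g)-M(w+g)$.
\item[(ii)] $M(v+w)^{1/n}\le M(v)^{1/n}+M(w)^{1/n}$.
\item[(iii)] If $v_j\searrow v$, then $M(v_j)\to M(v)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $v^{(k)}$ for the entry $v$ repeated $k$ times.

(i) In the expansion
\[
M(v+g)-M(w+g)=\sum_{k=1}^n\binom nk
\Big([v^{(k)},g^{(n-k)}]-[w^{(k)},g^{(n-k)}]\Big)
\]
every term is nonnegative, and the last one is $M(v)-M(w)$.

(ii) Expand $M(v+w)$ in the same way and apply (C) to each term.

(iii) The numbers $M(v_j)$ increase to some $L\le M(v)$, and
$[v_{j_1},\dots,v_{j_n}]\le M(v_{\max_i j_i})\le L$. Letting $j_1,\dots,j_n$
tend to infinity one after another gives $M(v)\le L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The measures are positive, so by (D) it suffices to show that $M(u_j)\to M(u)$
for each $h\in\E_0$. It is enough to find, in every subsequence, a further
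subsequence along which this holds. We may therefore assume that $u_j\to u$
a.e. An inequality between plurisubharmonic functions that holds a.e.\ holds
everywhere, so $u_0\le u\le0$ and $u\in\F$. The functions
$w_j=(\sup_{k\ge j}u_k)^*\in\F$ decrease to a plurisubharmonic function that
equals $u$ a.e. Thus $u_j\le w_j\searrow u$.

Fix $g\in\E_0$ with $g\ge u_0$. We claim that
\begin{equation}\label{claim}
\limsup_{j\to\infty}M(u_j+g)\le M(u+u_0).
\end{equation}
Given $\varepsilon>0$, choose a compact $K\subset\Omega$ outside which
$g\ge-\varepsilon$, and put
\[
R=\sup|g|,\qquad g_\varepsilon=\max(g,-\varepsilon),\qquad
\omega_j=K\cap\{|u_j-u|>\varepsilon\}.
\]
Then, a.e.\ in $\Omega$,
\[
(u+u_0)-(u_j+g)\le\min(u-u_j,\,-g)\le-g_\varepsilon-Rh_{\omega_j}^*.
\]
The first inequality holds because $u_0\le g$ and $u+u_0\le u_j$. For the
second, note that the minimum is at most $R$ on $\omega_j$, and at most
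$\min(\varepsilon,-g)=-g_\varepsilon$ off $\omega_j$. So
$u_j+g\ge u+u_0+g_\varepsilon+Rh_{\omega_j}^*$ everywhere, and monotonicity
together with Lemma \ref{lem}(ii) gives
\[
M(u_j+g)^{1/n}\le
M(u+u_0)^{1/n}+M(g_\varepsilon)^{1/n}+R\,M(h_{\omega_j}^*)^{1/n}.
\]
Here $M(h_{\omega_j}^*)\le\sup|h|\cdot\capa(\omega_j)\to0$, while by
\eqref{parts}
\[
M(g_\varepsilon)\le[g_\varepsilon,g,\dots,g]\le
\varepsilon\int dd^ch\wedge(dd^cg)^{n-1}.
\]
Letting $j\to\infty$ and then $\varepsilon\to0$ proves \eqref{claim}.

It remains to remove $g$. Since $u_j\le w_j$, Lemma \ref{lem}(i) gives
\[
0\le M(u_j)-M(w_j)\le M(u_j+g)-M(w_j+g).
\]
By Lemma \ref{lem}(iii), $M(w_j)\to M(u)$ and $M(w_j+g)\to M(u+g)$. With
\eqref{claim} this yields
\[
\limsup_{j\to\infty}|M(u_j)-M(u)|\le M(u+u_0)-M(u+g).
\]
Now let $g$ run through a sequence in $\E_0$ decreasing to $u_0$, which exists
by the definition of $\F$. The right side tends to $0$ by
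Lemma \ref{lem}(iii).
\end{proof}

\end{document}
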